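\documentclass[12pt,leqno]{amsart}
\usepackage{amsmath,amssymb,amsfonts}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\theoremstyle{definition}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{example}[thm]{Example}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\sF}{\mathcal{F}}
\newcommand{\sH}{\mathcal{H}}
\newcommand{\sL}{\mathcal{L}}
\newcommand{\sO}{\mathcal{O}}
\newcommand{\sP}{\mathcal{P}}
\newcommand{\sM}{\mathfrak{M}}
\newcommand{\sN}{\mathfrak{N}}
\newcommand{\an}{\mathrm{an}}
\newcommand{\pH}{{}^{\mathrm{p}}\mathcal{H}}
\newcommand{\pD}{{}^{\mathrm{p}}D}
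\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Supp}{Supp}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\cd}{cd}

\title[Duality for fundamental groups of affine varieties]{Duality for Fundamental Groups of Affine Varieties in Positive Characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that the \'etale fundamental group of a smooth affine variety over an algebraically closed field of characteristic $p$ is a duality group at every prime $\ell\neq p$, and we identify its dualizing module with the top cohomology of a space of valuations at infinity. We also determine exactly which singular affine varieties have this property. These results follow from the $t$-exactness of compactly supported cohomology on the universal cover. The key step is a theorem of Katz--Gabber type in arbitrary dimension: local fundamental groups at infinity inject into the global one.
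\end{abstract}

\maketitle

\section{Introduction}

Many groups of geometric origin satisfy a twisted form of Poincar\'e duality, introduced by Bieri--Eckmann \cite{BE}, in which the dualizing module is the homology of a boundary. For arithmetic groups this boundary is the Tits building \cite{BS}, and for mapping class groups it is the curve complex \cite{Har}. Among complex affine varieties, the corresponding property is known for complements of hyperplane arrangements \cite{DJLO} and for varieties with suitable compactifications \cite{DS, LMW}. Some hypothesis is needed, since a complex affine variety can be simply connected.

The situation in characteristic $p$ is different. Achinger \cite{Ach} proved that every connected affine scheme over $\F_p$ is an \'etale $K(\pi,1)$, so all of its \'etale homotopy type is contained in its fundamental group. For a smooth affine curve, this group has two classical properties. First, the Galois group at each puncture injects into it; this goes back to Harbater, Katz and Gabber \cite{Ha, Ka}. Second, it is a duality group of dimension one, whose dualizing module at a prime $\ell\ne p$ is built from the punctures of the universal cover.

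In this paper, we settle the question of whether these two properties persist in higher dimension. We have not seen this question recorded as a conjecture, and we know of no earlier statement of either property in dimension at least two, even for the affine plane. The closest results known to us are Kedlaya's extension of Katz's theorem to higher-dimensional covers with $p$-group monodromy \cite{Ke2}, and Achinger's proof that the groups $\pi_1(\A^n)$ are pairwise non-isomorphic \cite{Ach}.

\medskip

Let $k$ be an algebraically closed field of characteristic $p>0$. Let $U$ be a connected affine scheme of finite type over $k$, of dimension $n\geq 1$, with \'etale fundamental group $\pi$ and universal cover $\widetilde U$. For a profinite group $\pi$ and an integer $m\ge 1$, put
\[
D_i(\pi,\Z/m)=\varinjlim_{\pi'} H^i(\pi',\Z/m)^\vee .
\]
Here $\pi'$ runs over the open normal subgroups, $(-)^\vee$ is the Pontryagin dual, and the transition maps are dual to the corestrictions. One calls $\pi$ a \emph{duality group of dimension $n$ at $\ell$} if $\cd_\ell\pi=n$ and $D_i(\pi,\F_\ell)=0$ for $i<n$. In this case the \emph{dualizing module} $D=\varinjlim_a D_n(\pi,\Z/\ell^a)$ gives natural isomorphisms
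\[
H^i\big(\pi,\Hom(M,D)\big)\cong H^{n-i}(\pi,M)^\vee
\]
for all $i$ and all finite $\ell$-primary $\pi$-modules $M$ (see \cite[Theorem 3.4.6]{NSW}).

Let $\widetilde\Delta$ be the space of unbounded multiplicative seminorms on $\sO(\widetilde U)$ that are trivial on $k$, where a seminorm is identified with its positive powers. It is a compact Hausdorff space with an action of $\pi$, and it plays the role of the Tits building. We write $\widetilde H^*$ for reduced sheaf cohomology. Our main result is the following.

\begin{thm}\label{thm_main}
Let $\ell\neq p$ be a prime. Then $\cd_\ell\pi=n$, and the following statements hold.
\begin{enumerate}
\item The group $\pi$ is a duality group at $\ell$ if and only if $\F_\ell[n]$ is a perverse sheaf on $U$. More precisely, for every $i$,
\[
D_i(\pi,\F_\ell)\neq 0\iff \pH^i(\F_\ell)\neq 0 .
\]
\item If $\F_\ell[n]$ is perverse, then $\widetilde H^i(\widetilde\Delta,\F_\ell)=0$ for $i\neq n-1$.
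\item If $U$ is smooth, then $\pi$ is a duality group of dimension $n$ at $\ell$, with dualizing module
\[
D\cong \widetilde H^{n-1}(\widetilde\Delta,\Q_\ell/\Z_\ell).
\]
\end{enumerate}
\end{thm}

The condition in (1) is local on $U$, and it holds for every local complete intersection (see \cite[Corollaire 1.4]{Il}). For other singularities it can depend on $\ell$ (Example \ref{ex_quotient}). Statement (2) is an analogue of the Solomon--Tits theorem. A version over finite fields is given in Corollary \ref{cor_finite}.

We deduce Theorem \ref{thm_main} from a statement about arbitrary constructible complexes. Let $\Lambda=\Z/m$ with $m>1$ prime to $p$. For $\sF\in D^b_c(U,\Lambda)$, put
\[
\sM(\sF)=\varinjlim_V R\Gamma_c(V,\sF|_V),
\]
where $V$ runs over the connected pointed finite \'etale Galois covers of $U$.

\begin{thm}\label{thm_exact}
The functor $\sM\colon D^b_c(U,\Lambda)\to D^b(\Lambda)$ is $t$-exact for the perverse $t$-structure on the source and the standard $t$-structure on the target. Moreover, $\sM(\sF)\neq 0$ whenever $\sF\neq 0$.
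\end{thm}

\begin{remark}
The functor $\sM$ is a profinite relative of the Mellin transformation of Gabber--Loeser \cite{GL} and of its non-abelian version for complex manifolds \cite{LMW}. We use the method of Denham--Suciu \cite{DS} and Liu--Maxim--Wang \cite{LMW}, which combines Artin's vanishing theorem with a vanishing at the boundary coming from the injectivity of local fundamental groups. Those papers work with a smooth compactification whose strata are Stein. We work instead with the Berkovich space of $U$ and bound cohomology by its topological dimension, as Scholze does with adic spaces in \cite{Sch}.

Vanishing above the dimension in ramified towers has also been studied by Esnault \cite{Es} and Bhatt \cite{Bh}. Since some finite \'etale cover of $U$ is finite over a torus, their results on Kummer towers give another route to the right $t$-exactness of $\sM$. That route does not describe the local fundamental groups or the dualizing module.
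\end{remark}

The main step in the proof is the following local-to-global theorem. It requires no assumption on the singularities.

\begin{thm}\label{thm_local}
\begin{enumerate}
\item Let $x$ be an unbounded multiplicative seminorm on $\sO(U)$ that is trivial on $k$. Then the absolute Galois group of the completed residue field of $x$ injects into $\pi$.
\item Let $X$ be a scheme of finite type over $k$, and suppose that $U=X\setminus E$ for a semiample effective Cartier divisor $E$. Let $x$ be a geometric point of $E$, and let $U_x$ be a connected component of $\Spec\sO^{\mathrm{sh}}_{X,x}\times_XU$. Then $\pi_1(U_x)\to\pi$ is injective.
\end{enumerate}
\end{thm}

Thus every finite \'etale cover of $U_x$ is split by a finite \'etale cover of $U$. Unlike \cite{Ka}, we do not obtain a canonical extension of the given cover. The hypothesis in (2) holds for the closure of $U$ in a projective space, with $E$ the hyperplane section at infinity, and for every blow-up of it along a closed subscheme of the boundary.

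Throughout the paper, we fix a compatible system of roots of unity in $k$ and omit Tate twists. Our references are \cite{BBD} for perverse sheaves and \cite{Be1, Be2} for analytic spaces.

\section{Preliminaries}

\subsection{The universal cover}
Let $g_V\colon V\to U$ run over the connected pointed finite \'etale Galois covers of $U$. For $\sF\in D^b_c(U,\Lambda)$, set
\[
\sF_V=g_{V*}g_V^*\sF\cong \sF\otimes_\Lambda g_{V*}\Lambda .
\]
Then $\sM(\sF)=R\Gamma_c(U,\sF\otimes_\Lambda\varinjlim_V g_{V*}\Lambda)$. Its cohomology groups
\[
\sM^i(\sF)=\varinjlim_V H^i_c(U,\sF_V)=\varinjlim_V H^i_c(V,\sF|_V)
\]
are discrete $\pi$-modules. The direct limit of the Hochschild--Serre spectral sequences of the covers of a given $V$ is a spectral sequence
\begin{equation}\label{eq_HS}
H^a\big(\pi_1(V),\sM^b(\sF)\big)\Longrightarrow H^{a+b}_c(V,\sF|_V).
\end{equation}

The following theorem is used only to pass from sheaves to groups and to prove Corollary \ref{cor_link}.

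\begin{thm}[{Achinger \cite{Ach}}]\label{thm_Ach}
Let $Y$ be a connected affine $\F_p$-scheme. For every finite $\pi_1(Y)$-module $M$, the natural map $H^*(\pi_1(Y),M)\to H^*(Y,M)$ is an isomorphism. In particular, $\varinjlim_V H^i(V,\Lambda)=0$ for $i>0$.
\end{thm}

\subsection{Perverse sheaves and Artin's vanishing}
A complex $\sF\in D^b_c(U,\Lambda)$ lies in $\pD^{\leq 0}$ if $\dim\Supp\sH^j(\sF)\leq -j$ for all $j$. Since $\Lambda$ is self-injective, Verdier duality $\mathbb D$ is an anti-equivalence of $D^b_c(U,\Lambda)$ that exchanges $\pD^{\leq 0}$ and $\pD^{\geq 0}$. Pullback along an \'etale map preserves both subcategories.

\begin{thm}[{\cite[XIV, Corollaire 3.2]{SGA4}, \cite[\S 4.1]{BBD}}]\label{thm_Artin}
Let $V$ be an affine scheme of finite type over $k$.
\begin{enumerate}
\item If $\sF$ is a constructible sheaf on $V$, then $H^i(V,\sF)=0$ for $i>\dim\Supp\sF$.
\item If $\sF\in\pD^{\geq 0}(V,\Lambda)$, then $H^i_c(V,\sF)=0$ for $i<0$.
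\end{enumerate}
\end{thm}

\subsection{The link at infinity}\label{sec_link}
Give $k$ the trivial absolute value. For an affine scheme $V$ of finite type over $k$, the points of the Berkovich space $V^{\an}$ are the multiplicative seminorms on $\sO(V)$ that are trivial on $k$. Let
\[
V^{\beth}=\{x\in V^{\an}\mid |f(x)|\leq 1\text{ for all }f\in\sO(V)\},\qquad V^\infty=V^{\an}\setminus V^{\beth}
\]
(compare \cite{Th}). The first set is a compact affinoid domain. The second is open and consists of the unbounded seminorms.

Choose generators $h_1,\dots,h_s$ of the $k$-algebra $\sO(U)$, and put $\rho=\max(1,|h_1|,\dots,|h_s|)$. If $V\to U$ is finite, then $\rho\colon V^{\an}\to[1,\infty)$ is proper. Moreover $V^{\beth}=\rho^{-1}(1)$, because $\sO(V)$ is integral over $\sO(U)$. The set $\Delta(V)=\rho^{-1}(2)$ is compact, and raising seminorms to positive powers gives a homeomorphism
\begin{equation}\label{eq_product}
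\Delta(V)\times\R_{>0}\cong |V^\infty| .
\end{equation}
Here $|\cdot|$ denotes the underlying topological space. The space of the Introduction is $\widetilde\Delta=\varprojlim_V\Delta(V)$.

Let $\tau$ be the morphism from the \'etale site of an analytic space to its underlying topological space. For a point $x$, let $G_x$ be the absolute Galois group of its completed residue field. We use the following results of Berkovich, in which the absolute value of the ground field is allowed to be trivial.

\begin{thm}\label{thm_Berk}
Let $V$ be an affine scheme of finite type over $k$, let $\sF$ be a constructible sheaf of $\Lambda$-modules on $V$, and let $W\subset V^{\an}$ be open.
\begin{enumerate}
\item (\cite[\S\S 4.2, 5.2]{Be2}) The stalk of $R^b\tau_*\sF^{\an}$ at $x$ is $H^b(G_x,\sF_x)$, where $\sF_x$ is the geometric stalk. There is a spectral sequence
\[
H^a_c(|W|,R^b\tau_*\sF^{\an})\Longrightarrow H^{a+b}_c(W,\sF^{\an}).
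\]
\item (\cite[Theorem 3.2.6]{Be1}) The space $|V^{\an}|$ has topological dimension at most $\dim V$. Hence $H^a_c(|W|,-)$ vanishes on all abelian sheaves for $a>\dim V$.
\item (\cite[\S 7.1]{Be2}) There is a natural isomorphism $H^i_c(V,\sF)\cong H^i_c(V^{\an},\sF^{\an})$, and analytification commutes with direct images under finite maps.
\item (\cite[Theorem 5.1]{Be3}) There is a natural isomorphism $H^i(V,\sF)\cong H^i(V^{\beth},\sF^{\an})$.
\end{enumerate}
\end{thm}

Statement (4) is the comparison theorem for nearby cycles over the valuation ring $k$. In that case the special and generic fibers of the scheme $V$ are both $V$, and the analytic generic fiber is $V^{\beth}$.

By (3) and (4), the excision sequence of the decomposition $U^{\an}=U^\infty\sqcup U^{\beth}$ (see \cite[\S\S 4.3, 5.2]{Be2}) becomes a long exact sequence
\begin{equation}\label{eq_long}
\cdots\to H^i_c(U^\infty,\sF^{\an})\to H^i_c(U,\sF)\to H^i(U,\sF)\to H^{i+1}_c(U^\infty,\sF^{\an})\to\cdots,
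\end{equation}
which is functorial in the constructible sheaf $\sF$.

\section{Injectivity of the local fundamental groups}\label{sec_inj}

In this section, we prove Theorem \ref{thm_local}. We perturb an \'etale system of equations into a finite \'etale one, in such a way that a given solution near infinity moves very little. An argument in the style of Krasner's lemma then finishes the proof. The use of $p$-th powers to make an \'etale map finite goes back to Abhyankar and Nagata; see \cite{Ke1, Ach} for related constructions.

Let $R$ be an $\F_p$-algebra, let $h\in R$, and let $G=(G_1,\dots,G_r)$ be polynomials in $R[T_1,\dots,T_r]$. Choose a positive multiple $q$ of $p$ with $q>p\deg G_i$ for all $i$. For $N\geq 1$, define
\begin{equation}\label{eq_W}
F_{N,i}=T_i^q+T_i+(h^NG_i)^p,\qquad W_N=\Spec R[T_1,\dots,T_r]/(F_{N,1},\dots,F_{N,r}).
\end{equation}

\begin{lemma}\label{lemma_W}
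The scheme $W_N$ is finite \'etale over $R$.
\end{lemma}
\begin{proof}
The Jacobian matrix of the $F_{N,i}$ is the identity, so $W_N$ is \'etale. The equation $F_{N,i}=0$ expresses $T_i^q$ through monomials of total degree less than $q$. By induction on the degree, the monomials with all exponents less than $q$ generate $\sO(W_N)$ as an $R$-module.
\end{proof}

\begin{prop}\label{prop_inj}
Let $R$ be an $\F_p$-algebra with connected spectrum. Let $(A,tA)$ be a henselian pair, where $t$ is not a zero divisor, such that $B=A[1/t]$ has nonempty connected spectrum. Let $R\to B$ be a ring homomorphism, and assume that
\begin{enumerate}
\item some element $h\in R$ maps to $1/t$;
\item $B$ is a filtered colimit of \'etale algebras over a quotient $R'$ of $R$.
\end{enumerate}
Then $\pi_1(\Spec B)\to\pi_1(\Spec R)$ is injective.
\end{prop}
\begin{proof}
Let $\Spec\bar B$ be the universal cover of $\Spec B$, and let $\bar A$ be the integral closure of $A$ in $\bar B$. Then $\bar B=\bar A[1/t]$, and the pair $(\bar A,t\bar A)$ is henselian since $\bar A$ is integral over $A$. In particular, $t$ lies in the Jacobson radical of $\bar A$.

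Let $\sigma$ be an element of the kernel, viewed as a $B$-automorphism of $\bar B$. It preserves $\bar A$. It also acts trivially on $W(\bar B)$ for every finite \'etale $R$-scheme $W$, because this set is the fiber of $W$ over the base point. We must show that $\sigma$ is the identity.

By (2), $\bar B$ is a filtered colimit of \'etale $R'$-algebras. Every \'etale $R'$-algebra has a presentation $R'[T_1,\dots,T_r]/(G_1,\dots,G_r)$ with invertible Jacobian \cite[Tag 00U9]{St}, and we may lift the $G_i$ to $R[T_1,\dots,T_r]$. It therefore suffices to prove the following assertion: if $z\in\bar B^r$ satisfies $G(z)=0$, and if the Jacobian matrix $J$ of $G$ at $z$ is invertible over $\bar B$, then $\sigma z=z$.

The vector of polynomials $J^{-1}G(z+Y)$ equals $Y$ plus terms of degree at least two. Choose $c\geq 0$ such that all its coefficients lie in $t^{-c}\bar A$, and fix $M>c$. Put
\[
H(S)=t^{-M}J^{-1}G(z+t^MS),\qquad S=(S_1,\dots,S_r).
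\]
The coefficients of $H$ in degree $j\geq 2$ lie in $t^{M(j-1)-c}\bar A\subset t\bar A$. Hence
\begin{equation}\label{eq_H}
H(S)=\big(1+tQ(S)\big)S
\end{equation}
for some square matrix $Q$ over $\bar A[S]$.

\smallskip
\noindent\emph{Step 1: for large $N$, the scheme $W_N$ has a point in $z+t^M\bar A^r$.}
Let $J^{(p)}$ be the matrix of $p$-th powers of the entries of $J$. It is invertible. Define
\[
\Phi(S)=t^{p(N-M)}\big(J^{(p)}\big)^{-1}F_N(z+t^MS).
\]
Since Frobenius is a ring homomorphism and $h$ maps to $1/t$, formula \eqref{eq_W} gives
\[
\Phi_i(S)=H_i(S)^p+t^{p(N-M)}P_i(S),
\]
where $P_i\in\bar B[S]$ does not depend on $N$. We may therefore fix $N$ so large that
\[
\Phi_i\in\bar A[S]\quad\text{and}\quad \Phi_i\equiv S_i^p \pmod{t}\qquad\text{for all } i.
\]
Let $C=\bar A[S]/(\Phi_1,\dots,\Phi_r)$. Then $C[1/t]\cong\sO(W_N)\otimes_R\bar B$, while
\[
C/tC=(\bar A/t\bar A)[S]/(S_1^p,\dots,S_r^p)
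\]
is free of rank $p^r$ over $\bar A/t\bar A$.

By Zariski's main theorem and the lifting of idempotents over a henselian pair (see \cite[Tag 09XD]{St}), there is a decomposition $C=C_1\times C_2$ in which $C_1$ is finite over $\bar A$ and $C_2=tC_2$. The scheme $\Spec C_1$ is open in the zero scheme of $r$ equations in $\A^r_{\bar A}$, and its fibers have dimension zero. Thus it is a relative complete intersection, and so it is flat and finitely presented. Hence $C_1$ is finite locally free over $\bar A$. Its rank is $p^r$, since every maximal ideal of $\bar A$ contains $t$.

It follows that $C_1[1/t]$ is a nonzero direct factor of $\sO(W_N)\otimes_R\bar B$. By Lemma \ref{lemma_W} it is finite \'etale over $\bar B$, so it has a $\bar B$-point $s\in\bar B^r$. The coordinates of $s$ are integral over $\bar A$, because $C_1$ is finite. Therefore $s\in\bar A^r$, and $w=z+t^Ms$ lies in $W_N(\bar B)$.

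\smallskip
\noindent\emph{Step 2: $\sigma z=z$.}
Since $\sigma w=w$, we have $\sigma z=z+t^Ms'$ with $s'=s-\sigma s\in\bar A^r$. The polynomials $G_i$ have coefficients in $R$, so $G(\sigma z)=0$. This means that $H(s')=0$. The matrix $1+tQ(s')$ is invertible, because $t$ lies in the Jacobson radical of $\bar A$. Now \eqref{eq_H} gives $s'=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_local}]
We apply Proposition \ref{prop_inj} with $R=\sO(U)$.

(1) Let $\mathfrak p$ be the kernel of the seminorm $x$, and choose $h\in R$ with $|h(x)|>1$. The fraction field of $R'=R/\mathfrak p$ carries a valuation of rank one. Let $B$ be its henselization, let $A$ be the valuation ring of $B$, and let $t=1/h$. Then $(A,tA)$ is henselian and $B=A[1/t]$. The field $B$ is separable algebraic over the fraction field of $R'$, so it is a filtered colimit of \'etale $R'$-algebras. Thus the absolute Galois group of $B$ injects into $\pi$. This group is $G_x$, since a henselian field of rank one has the same absolute Galois group as its completion.

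(2) After replacing $E$ by a multiple, there is a global section of $\sO_X(E)$ that does not vanish at $x$. Dividing it by the canonical section gives a function $h\in R$ such that $t=1/h$ is a local equation of $E$ at $x$. The scheme $\Spec\sO^{\mathrm{sh}}_{X,x}[1/t]$ is noetherian, and it is a cofiltered limit of affine schemes \'etale over $U$. The same holds for its connected component $U_x=\Spec B$. Let $A$ be the image of $\sO^{\mathrm{sh}}_{X,x}$ in $B$. It is a henselian local ring whose maximal ideal contains $t$, and $B=A[1/t]$. Hence the proposition applies.
\end{proof}

\section{Local vanishing at infinity}\label{sec_vanish}

In this section, we show that the \'etale cohomology of $V^\infty$ becomes topological in the limit over all covers $V$. Let $\sF$ be a constructible sheaf of $\Lambda$-modules on $U$.

\begin{lemma}\label{lemma_local}
For $b>0$, the sheaf $\varinjlim_V R^b\tau_*\sF_V^{\an}$ vanishes on $|U^\infty|$.
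\end{lemma}
\begin{proof}
Let $x\in U^\infty$. The geometric stalk of $\sF_V$ at $x$ is the module of functions from $\Gal(V/U)$ to $\sF_x$. By Theorem \ref{thm_Berk}(1), the stalk of the sheaf in question is therefore
\[
H^b\big(G_x,\,\mathcal C(\pi,\sF_x)\big).
\]
Here $\mathcal C$ denotes locally constant functions, and $G_x$ acts both on $\sF_x$ and, by translation, on $\pi$.

By Theorem \ref{thm_local}(1), $G_x$ is a closed subgroup of $\pi$. The projection of $\pi$ onto the space $\Sigma$ of $G_x$-orbits has a continuous section, so $\pi\cong G_x\times\Sigma$ as a $G_x$-space. Thus
\[
\mathcal C(\pi,\sF_x)\cong\mathcal C\big(G_x,\mathcal C(\Sigma,\sF_x)\big)
\]
is an induced $G_x$-module. Such a module has no cohomology in positive degrees (see \cite[Chapter I, \S 3]{NSW}).
\end{proof}

Define
\[
\sN^i(\sF)=\varinjlim_V H^i_c(U^\infty,\sF_V^{\an}).
\]

\begin{prop}\label{prop_infty}
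\begin{enumerate}
\item We have $\sN^i(\sF)=0$ for $i>\dim\Supp\sF$.
\item There are $\pi$-equivariant isomorphisms $\sN^i(\Lambda)\cong H^{i-1}(\widetilde\Delta,\Lambda)$.
\end{enumerate}
\end{prop}
\begin{proof}
Take the direct limit of the spectral sequences of Theorem \ref{thm_Berk}(1) for the sheaves $\sF_V$ and the open set $U^\infty$. On a locally compact Hausdorff space, cohomology with compact supports commutes with filtered colimits of sheaves. By Lemma \ref{lemma_local}, only the row $b=0$ survives, and we obtain
\begin{equation}\label{eq_top}
\sN^i(\sF)\cong\varinjlim_V H^i_c\big(|U^\infty|,\tau_*\sF_V^{\an}\big).
\end{equation}

Let $Z$ be the closure of the support of $\sF$. On $|U^\infty|$, each sheaf $\tau_*\sF_V^{\an}$ is supported on the closed subset $|Z^\infty|$, which is open in $|Z^{\an}|$. So (1) follows from \eqref{eq_top} and Theorem \ref{thm_Berk}(2) applied to $Z$.

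For $\sF=\Lambda$, the sheaf $\tau_*\Lambda_V^{\an}$ is the direct image of the constant sheaf under $|V^{\an}|\to|U^{\an}|$. This map is proper with finite fibers. Using \eqref{eq_product}, we get
\[
H^i_c\big(|U^\infty|,\tau_*\Lambda_V^{\an}\big)\cong H^i_c(|V^\infty|,\Lambda)\cong H^{i-1}(\Delta(V),\Lambda).
\]
These isomorphisms are compatible with the covering maps and the deck transformations. Sheaf cohomology takes inverse limits of compact Hausdorff spaces to direct limits, which proves (2).
\end{proof}

\section{Compactly supported cohomology of the universal cover}\label{sec_exact}

For a constructible sheaf $\sF$, apply \eqref{eq_long} to the sheaves $\sF_V$ and pass to the limit. This gives a long exact sequence
\begin{equation}\label{eq_limit}
\cdots\to\sN^i(\sF)\to\sM^i(\sF)\to\varinjlim_V H^i(V,\sF|_V)\to\sN^{i+1}(\sF)\to\cdots .
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm_exact}]
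Every cover $V$ is affine. So if $\sF\in\pD^{\geq 0}$, Theorem \ref{thm_Artin}(2) gives $\sM^i(\sF)=0$ for $i<0$.

If $\sF$ is a constructible sheaf, then \eqref{eq_limit}, Proposition \ref{prop_infty}(1) and Theorem \ref{thm_Artin}(1) show that
\[
\sM^i(\sF)=0\quad\text{for } i>\dim\Supp\sF .
\]
Now let $\sF\in\pD^{\leq 0}$. Then $\sM^a(\sH^b(\sF))=0$ for $a+b>0$. The spectral sequence
\[
\sM^a(\sH^b(\sF))\Longrightarrow\sM^{a+b}(\sF)
\]
yields $\sM^i(\sF)=0$ for $i>0$. Hence $\sM$ is $t$-exact.

For the last assertion we use the inversion formula for Deligne's Fourier transform, in the following elementary form. Suppose that $\sF\neq 0$. Embed $U$ as a closed subscheme of $\A^s$ in such a way that the origin lies in $U$ and $\sF_0\neq 0$. Put $\Lambda'=\Z[\zeta_p]/m$, which is free over $\Lambda$. Let $\sL$ be the rank one Artin--Schreier sheaf of $\Lambda'$-modules on $\A^1$ attached to the character $a\mapsto\zeta_p^a$ of $\F_p$. For a function $f$, write $\sL(f)=f^*\sL$. With coordinates $(u,y)$ on $U\times\A^s$, set
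\[
\mathcal K=R\mathrm{pr}_{2!}\big(\mathrm{pr}_1^*\sF\otimes_\Lambda\sL(u\cdot y)\big).
\]
For fixed $u$, the complex $R\Gamma_c(\A^s,\sL(u\cdot y))$ is zero if $u\neq 0$, and it is $\Lambda'[-2s]$ if $u=0$. Proper base change and the projection formula then give
\[
R\Gamma_c(\A^s,\mathcal K)\cong\sF_0\otimes_\Lambda\Lambda'[-2s]\neq 0 .
\]
So the constructible complex $\mathcal K$ has a nonzero stalk at some $k$-point. In other words, $R\Gamma_c(U,\sF\otimes_\Lambda\sL(f))\neq 0$ for some $f\in\sO(U)$.

This complex is a direct summand of $R\Gamma_c(U_f,\sF|_{U_f})\otimes_\Lambda\Lambda'$, where $U_f$ is the cover $T^p-T=f$ of $U$. The cover $U_f$ is either connected and Galois, or a disjoint union of copies of $U$. Hence $R\Gamma_c(V,\sF|_V)\neq 0$ for some $V$, and \eqref{eq_HS} implies that $\sM(\sF)\neq 0$.
\end{proof}

The two assertions of Theorem \ref{thm_exact} show that, for every $\sF\in D^b_c(U,\Lambda)$ and every $i$,
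\begin{equation}\label{eq_detect}
\sM^i(\sF)\cong\sM^0\big(\pH^i(\sF)\big),\qquad\text{and}\qquad \sM^i(\sF)\neq 0\iff\pH^i(\sF)\neq 0 .
\end{equation}
For the constant sheaf, these groups have a topological description.

\begin{cor}\label{cor_link}
There are $\pi$-equivariant isomorphisms $\sM^i(\Lambda)\cong\widetilde H^{i-1}(\widetilde\Delta,\Lambda)$, compatible with homomorphisms of the coefficient groups.
\end{cor}
\begin{proof}
By Theorem \ref{thm_Ach}, $\varinjlim_V H^i(V,\Lambda)$ is $\Lambda$ for $i=0$ and is zero otherwise. In view of \eqref{eq_limit} and Proposition \ref{prop_infty}(2), it remains to identify the connecting map
\[
\Lambda\to\sN^1(\Lambda)\cong H^0(\widetilde\Delta,\Lambda).
\]
It is induced by the connecting maps of the topological pairs $(|V^{\an}|,|V^{\beth}|)$. The proper map $\rho$ sends these pairs to $([1,\infty),\{1\})$. So the image of $1$ is the pullback of a generator of $H^1_c((1,\infty),\Lambda)$, and under \eqref{eq_product} this is a constant function $\pm1$. Finally, $\widetilde\Delta$ is nonempty because $n\geq 1$. Thus the connecting map is, up to sign, the inclusion of the constants, and the assertion follows.
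\end{proof}

\section{Duality groups and some applications}\label{sec_app}

We first translate Theorem \ref{thm_exact} into a statement about $\pi$.

\begin{lemma}\label{lemma_D}
There are natural isomorphisms of $\pi$-modules $D_i(\pi,\Lambda)\cong\sM^{-i}(\mathbb D\Lambda)$.
\end{lemma}
\begin{proof}
The open normal subgroups of $\pi$ are the groups $\pi_1(V)$. Theorem \ref{thm_Ach} and Verdier duality give
\[
H^i(\pi_1(V),\Lambda)^\vee\cong H^i(V,\Lambda)^\vee\cong H^{-i}_c\big(V,(\mathbb D\Lambda)|_V\big).
\]
For a covering $V'\to V$, corestriction corresponds to the trace map. The dual of the trace map is pullback on cohomology with compact supports. Taking the direct limit proves the lemma.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_main}]
We have $\pH^{-i}(\mathbb D\F_\ell)\cong\mathbb D\,\pH^i(\F_\ell)$. So Lemma \ref{lemma_D} and \eqref{eq_detect} show that $D_i(\pi,\F_\ell)\neq 0$ if and only if $\pH^i(\F_\ell)\neq 0$.

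By Theorems \ref{thm_Ach} and \ref{thm_Artin}(1), $\cd_\ell\pi\leq n$. The sheaf $\F_\ell$ lies in $\pD^{\leq n}$, and $\pH^n(\F_\ell)$ is nonzero on a smooth $n$-dimensional open subset of $U_{\mathrm{red}}$. Hence $D_n(\pi,\F_\ell)\neq 0$, so some open subgroup of $\pi$ has nonzero mod $\ell$ cohomology in degree $n$. This proves that $\cd_\ell\pi=n$, and (1) follows.

If $\F_\ell[n]$ is perverse, then $\sM^i(\F_\ell)=0$ for $i\neq n$. Together with Corollary \ref{cor_link}, this gives (2).

If $U$ is smooth, then $\F_\ell[n]$ is perverse and $\mathbb D\Lambda\cong\Lambda[2n]$. By Lemma \ref{lemma_D} and Corollary \ref{cor_link},
\[
D_n(\pi,\Z/\ell^a)\cong\sM^n(\Z/\ell^a)\cong\widetilde H^{n-1}(\widetilde\Delta,\Z/\ell^a).
\]
The transition map on the left is dual to the reduction $\Z/\ell^{a+1}\to\Z/\ell^a$. On the right it is therefore induced by the inclusion $\Z/\ell^a\to\Z/\ell^{a+1}$. Since $\widetilde\Delta$ is compact, the direct limit is $\widetilde H^{n-1}(\widetilde\Delta,\Q_\ell/\Z_\ell)$, which proves (3).
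\end{proof}

A single singular point can destroy duality at one prime and leave it intact at the others.

\begin{example}\label{ex_quotient}
Let $n\geq 3$, let $\ell\neq p$, and let $U=\A^n/\mu_\ell$, where $\mu_\ell$ acts by scalars. For a prime $\ell'\neq\ell,p$, the complex $\F_{\ell'}[n]$ is a direct summand of the direct image of $\F_{\ell'}[n]$ under the finite map $\A^n\to U$. Hence it is perverse, and $\pi$ is a duality group at $\ell'$.

On the other hand, $\A^n\to U$ restricts to a connected \'etale $\Z/\ell$-cover of the punctured henselian neighborhood of the vertex $v$. So the local cohomology group $H^2_v(U,\F_\ell)$ is nonzero. Since $2<n$, the complex $\F_\ell[n]$ is not perverse, and $\pi$ is not a duality group at $\ell$.
\end{example}

Next, we pass to arithmetic fundamental groups.

\begin{cor}\label{cor_finite}
Let $U_0$ be a geometrically connected affine scheme of finite type and of dimension $n\geq 1$ over a finite field of characteristic $p$. Let $k=\overline{\F}_p$, $U=U_0\otimes k$ and $\ell\neq p$. Then $\pi_1(U_0)$ is a duality group at $\ell$ if and only if $\F_\ell[n]$ is perverse on $U$. Its dimension is then $n+1$.
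\end{cor}
\begin{proof}
Let $V_0$ be a connected Galois cover of $U_0$ with constant field $k_0$, and let $V=V_0\otimes_{k_0}k$. These $V$ are cofinal among the covers of $U$. Let $k_r/k_0$ be the extension of degree $r$, and let $\phi$ be the Frobenius of $k_0$. There are exact sequences
\[
0\to H^{i-1}(V,\F_\ell)_{\phi^r}\to H^i(V_0\otimes_{k_0}k_r,\F_\ell)\to H^i(V,\F_\ell)^{\phi^r}\to 0 .
\]
As $r$ varies, corestriction induces the natural projections on the left and the norm maps on the right. The groups $H^*(V,\F_\ell)$ are finite, so $\phi^r$ acts trivially on them when $r$ is sufficiently divisible. For such $r$, the corestriction from level $\ell r$ to level $r$ is the identity on the left and zero on the right.

Dualizing, and passing to the limit over $r$ and then over $V_0$, we obtain from Theorem \ref{thm_Ach} that
\[
D_i(\pi_1(U_0),\F_\ell)\cong D_{i-1}(\pi,\F_\ell).
\]
Also $\cd_\ell\pi_1(U_0)\leq\cd_\ell\pi+1$. The corollary now follows from Theorem \ref{thm_main}.
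\end{proof}

We conclude with two consequences for sheaves. The first is a converse of Artin's vanishing theorem that involves only finite \'etale covers of $U$.

\begin{cor}
A complex $\sF\in D^b_c(U,\Lambda)$ lies in $\pD^{\leq 0}$ if and only if $H^i(V,\sF|_V)=0$ for all $i>0$ and all finite \'etale covers $V$ of $U$.
\end{cor}
\begin{proof}
By duality, the condition says that $H^i_c(V,\mathbb D\sF|_V)=0$ for all $i<0$ and all $V$. This holds if $\mathbb D\sF\in\pD^{\geq 0}$, by Theorem \ref{thm_Artin}(2). Conversely, it implies that $\sM^i(\mathbb D\sF)=0$ for $i<0$, and then $\mathbb D\sF\in\pD^{\geq 0}$ by \eqref{eq_detect}.
\end{proof}

The second concerns the degrees on which Artin's theorem gives no information.

\begin{cor}
Let $\sP$ be a perverse sheaf of $\Lambda$-modules on $U$. There is a connected finite \'etale cover $V\to U$ such that the pullback maps $H^i_c(U,\sP)\to H^i_c(V,\sP|_V)$ vanish for all $i>0$, and the trace maps $H^i(V,\sP|_V)\to H^i(U,\sP)$ vanish for all $i<0$.
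\end{cor}
\begin{proof}
The groups $\bigoplus_{i>0}H^i_c(U,\sP)$ and $\bigoplus_{i>0}H^i_c(U,\mathbb D\sP)$ are finite. By Theorem \ref{thm_exact} they die in the limit over all covers, so they die on a single cover $V$. The trace maps for $\sP$ are dual to the pullback maps for $\mathbb D\sP$.
\end{proof}

\end{document}
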